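\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Ia}{\mathscr{I}_{\alpha}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lin}{\mathbb{L}}
\newcommand{\Ma}{\mathbb{M}^{(\alpha)}}
\newcommand{\Mg}{\mathbb{M}^{(\gamma)}}
\newcommand{\hP}{\hat{P}}
\newcommand{\cl}{\mathrm{cl}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Reverse Projections of Relative $\alpha$-Entropy:\\ Signed Linear Families and the Range of Power-Law Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar and Sundaresan showed that, on a finite alphabet, a reverse $\Ia$-projection on an $\alpha$-power-law family can be obtained as a forward $\Ia$-projection on a linear family. For $\alpha>1$ their reduction has an exceptional case, in which the true reverse projection was left undetermined. Here that case is settled: the reverse projection is always the positive part of a forward projection on a linear family of signed measures. More generally, a reduction to a convex forward problem is established for $\gamma$-power-law families with any exponent $\alpha\le\gamma<\alpha+1$, and not only for $\gamma=\alpha$. It is unconditional on finite alphabets and, for $\gamma\ne1$, extends to general alphabets under mild regularity conditions. The range is sharp up to its right endpoint. For every $\gamma\notin[\alpha,\alpha+1]$ there can be exponentially many reverse projections, and computing the minimum value is NP-hard.
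\end{abstract}

\section{Introduction}

The relative $\alpha$-entropy $\Ia$, given by (\ref{eq:I}) below, is a one-parameter deformation of the Kullback--Leibler divergence. A minimizer over its first argument is a \emph{forward} $\Ia$-projection, and a minimizer over its second argument is a \emph{reverse} $\Ia$-projection. Kumar and Sundaresan studied these in \cite{KS1} and \cite{KS2}. The main results of \cite{KS2}, Theorems 18 and 21, concern the problem
\[
 \min_{S\in\cl(\Ma)}\Ia(\hP,S)
\]
on a finite alphabet. Here $\Ma$ is an \emph{$\alpha$-power-law family}: it consists of the positive $S$ for which $S^{\alpha-1}$ lies in a given linear space. Those theorems identify the minimizer with the forward projection $Q$ of a reference measure on a linear family through $\hP$. For $\alpha<1$ the identification always holds. For $\alpha>1$ it fails whenever $Q\notin\cl(\Ma)$, and \cite[Sec.~VII]{KS2} asks whether $Q$ can then simplify the computation of the true minimizer.

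We prove a reduction that has no exceptional case and is not confined to finite alphabets. It also separates the exponent $\gamma$ of the family from the order $\alpha$ of the divergence. The equality $\gamma=\alpha$ turns out to be the left endpoint of an interval of length one. Inside this interval the reverse projection is a convex problem, and outside it the problem is NP-hard.

Section \ref{sec:mot} explains the questions and reviews earlier work. Section \ref{sec:set} contains the definitions and a summary of the results. Section \ref{sec:convex} treats reverse projections on arbitrary $\ln_\gamma$-convex sets. Section \ref{sec:orth} proves the main result, Theorem \ref{thm:main}, and answers the question about $Q$. Section \ref{sec:hard} deals with the exponents outside $[\alpha,\alpha+1]$, and Section \ref{sec:epi} concludes.

\section{Motivations}
\label{sec:mot}

\subsection{The exceptional case: $\gamma=\alpha>1$}

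For $\alpha>1$, the reverse $\Ia$-projection of an empirical measure is a robust substitute for the maximum likelihood estimate \cite{Jones}. On an $\alpha$-power-law family, its estimating equation asks the model to reproduce certain linear statistics of the data. The observed values may be out of reach of the family, and even of its closure. The remedy in \cite{KS2} is to enlarge the family, in a way that depends on the data, until it reaches them. This solves an estimation problem on a different model. We keep the model and enlarge the linear family instead. The difficulty is not a rare one: by Proposition \ref{prop:Q}, it occurs for an open set of data on every family other than those generated by a partition.

\subsection{Mismatched exponents: $\gamma\ne\alpha$}

The two parameters have separate origins. The order $\alpha$ is set by the desired robustness or, for $\alpha<1$, by the cost criterion in compression and guessing \cite{Sun}. The exponent $\gamma$ describes the model. Exponential families have $\gamma=1$, mixture families have $\gamma=2$, and Student families have $\gamma<1$. It is known that reverse projections on exponential families are unique for $\alpha<1$ and need not be unique for $\alpha=4$ \cite[Th.~11, Ex.~1]{KS2}. Both facts are instances of the dichotomy established below.

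\subsection{Earlier work}

The reductions that followed \cite{KS2} keep the exponent matched to the order. Kumar and Sason \cite{KSason} proved a finite-alphabet counterpart for the R\'enyi divergence, and the two settings correspond under the escort map \cite{Karthik}. Gayen and Kumar \cite{Gayen} reduced the estimating equation to linear equations for regular families on continuous alphabets. Wong and Zhang \cite{WZ} developed a duality for matched families, from which Guilmeau, Chouzenoux and Elvira \cite{GCE} derived moment-matching conditions sufficient for optimality. Such conditions cannot be met in the exceptional case.

Csisz\'ar and Mat\'u\v{s} \cite{CM12} gave a general duality theory for convex integral functionals of nonnegative functions under finitely many moment constraints. The case $\gamma=\alpha<1$ of Theorem \ref{thm:main} is essentially contained in their theory and in \cite{KS2}, and we claim no novelty for it. For $\gamma=\alpha>1$, minimization over nonnegative functions leads to $Q$ and not to the reverse projection. Divergences have been minimized over signed measures before, for instance by Broniatowski and Keziou \cite{BK}.

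On nonparametric families, reverse projections of relative entropy were studied for convex sets by Li \cite{Li} and for log-convex sets by Csisz\'ar and Mat\'u\v{s} \cite{CM03}. Theorem \ref{thm:convex} adapts their method of showing that minimizing sequences are Cauchy. When $\gamma=\alpha>1$ and $\hP$ has a density, its parts (a) and (b) also follow, by skew symmetry, from the results on forward R\'enyi projections in \cite[Th.~14]{vEH} and \cite[Th.~1]{KSason}. The reverse R\'enyi projections of Larsson, Ramdas and Ruf \cite[Sec.~6]{LRR} correspond to the endpoint $\gamma=\alpha+1$ with $\alpha>1$. We know of no earlier reduction for $\alpha<\gamma<\alpha+1$, and of no earlier determination of the interval.

\section{The Setting and Contributions}
\label{sec:set}

Throughout, $\alpha>0$, $\alpha\ne1$, $\gamma\in\R$, and
\[
 s:=\gamma-1 .
\]
The alphabet $\X$ carries a $\sigma$-finite measure $\mu$, which is the counting measure when $\X$ is finite. All functions are measurable, and $W_+=\max\{W,0\}$. A \emph{density} is a function $S\colon\X\to[0,\infty)$ with $0<\int S^\alpha d\mu<\infty$. Its \emph{escort} is $S'=S^\alpha/\int S^\alpha d\mu$.

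Our divergences are invariant under scaling. We therefore do not normalize densities, and projections are understood up to a positive factor. We write $S_n\to S$ when $\|S_n'-S'\|_1\to0$. On a finite alphabet this is ordinary convergence of the corresponding probability vectors.

\begin{definition}[Relative $p$-entropy with a signed first argument]
For a measure $\nu$, an order $p\notin\{0,1\}$, a real function $W$ and a function $U\ge0$, let
\begin{equation}
\label{eq:I}
 \I_p^\nu(W,U):=\frac{p}{1-p}\log\int WU^{p-1}d\nu-\frac1{1-p}\log\int W_+^p\,d\nu+\log\int U^p\,d\nu ,
\end{equation}
provided the first integral exists in $[0,\infty]$ and the other two lie in $(0,\infty)$. For $W\ge0$, let $\I_1^\nu(W,U)$ be the relative entropy of $W/\int Wd\nu$ with respect to $U/\int Ud\nu$. The superscript is omitted when $\nu=\mu$.
\end{definition}

For $W\ge0$, (\ref{eq:I}) is the R\'enyi divergence $D_{1/p}$ between the normalizations of $W^p$ and $U^p$. By Jensen's inequality it is nonnegative for $p>0$ and nonpositive for $p<0$. For $p>1$ we have $\I_p^\nu(W,U)\ge\I_p^\nu(W_+,U)$. We shall use the Pinsker-type inequality \cite[Ths.~3 and 31]{vEH}
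\begin{equation}
\label{eq:pinsker}
 D_\lambda(P_1\|P_2)\ge\tfrac12\min\{\lambda,1\}\,\|P_1-P_2\|_1^2,\qquad\lambda>0 .
\end{equation}

The data are a probability measure $\hP$ on $\X$, which may be singular with respect to $\mu$. The objective is
\[
 \ell(S):=\frac{\alpha}{1-\alpha}\log\int S^{\alpha-1}d\hP+\log\int S^\alpha d\mu .
\]
If $\hP$ has a density in the above sense, then $\ell(S)$ differs from $\Ia(\hP,S)$ by a finite constant, and so $\ell$ is bounded below. If $\hP$ is an empirical measure, then $-\ell/\alpha$ is the mean power likelihood of \cite[Sec.~II-B]{KS2}.

\begin{definition}[Generalized reverse $\Ia$-projection]
Let $\E$ be a set of densities for which $\ell^*:=\inf_{\E}\ell$ is finite. A density $S^*$ is \emph{the generalized reverse $\Ia$-projection} of $\hP$ on $\E$ if $S_n\to S^*$ for every sequence $(S_n)$ in $\E$ with $\ell(S_n)\to\ell^*$.
\end{definition}

On a finite alphabet $\Ia(\hP,\cdot)$ is continuous with values in $[0,\infty]$. Such an $S^*$ is then the unique minimizer of $\Ia(\hP,\cdot)$ on $\cl(\E)$.

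For $\sigma\in\R$, $t\in[0,1]$ and $u,v>0$, define the power mean
\[
 m_\sigma(u,v;t):=\big[(1-t)u^\sigma+tv^\sigma\big]^{1/\sigma},\qquad m_0(u,v;t):=u^{1-t}v^t,
\]
and extend it to $u,v\ge0$ by continuity in $(u,v)$.

\begin{definition}[$\ln_\gamma$-convex family]
A set $\E$ of everywhere positive densities is \emph{$\ln_\gamma$-convex} if it is closed under multiplication by positive constants and contains $m_s(S,T;t)$ for all $S,T\in\E$ and $t\in[0,1]$. We write $\E_0=\{S\in\E:\ell(S)<\infty\}$.
\end{definition}

\begin{definition}[$\gamma$-power-law family]
Let $R$ be an everywhere positive density, let $f_1,\dots,f_k$ be real functions, and let $V=\mathrm{span}\{R^s,f_1,\dots,f_k\}$. For $\gamma\ne1$, the family $\Mg$ consists of the everywhere positive densities $S$ with $S^s\in V$. The family $\mathbb{M}^{(1)}$ consists of the densities $Re^g$ with $g\in V$.
\end{definition}

The family $\Mg$ is $\ln_\gamma$-convex. In \cite{KS2} the coefficient of $R^s$ is required to be positive. Theorems 18 and 21 there assume that some probability measure gives every $f_i$ mean zero. Integrating $S^s$ against it shows that the requirement is then automatic, so the two definitions agree.

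The variable of our forward problem is a pair. Its first component is a possibly signed function, and its second component reweights the data.

\begin{definition}[Admissible pairs and their divergence]
Let $\alpha\le\gamma<\alpha+1$. Put
\[
 p=\frac{\alpha}{\alpha-s},\qquad\text{and, if }\gamma>\alpha,\qquad q=\frac{\alpha-1}{\alpha-1-s}.
\]
A pair $(W,h)$ of real functions is \emph{admissible} if the following hold.
\begin{itemize}
\item $\|W_+\|:=(\int W_+^p\,d\mu)^{1/p}$ lies in $(0,\infty)$, and $W\ge0$ if $\gamma\le1$.
\item If $\gamma>\alpha$, then $h\ge0$ and $\|h\|:=(\int h^qd\hP)^{1/q}$ lies in $(0,\infty)$. If $\gamma=\alpha$, then $h$ is a positive constant and $\|h\|:=h$.
\end{itemize}
For such a pair, let $S_W:=W_+^{1/(\alpha-s)}$ and
\begin{equation}
\label{eq:J}
 \J(W,h;S):=\I_p(W,S^{\alpha-s})+\frac{\alpha}{1-\alpha}\,\I_q^{\hP}(h,S^{\alpha-1-s}).
\end{equation}
The second term is absent when $\gamma=\alpha$, so that then $\J(W,h;S)=\Ia(W,S)$ and $S_W=W_+$.
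\end{definition}

The order $q$ has the sign of $1-\alpha$, so the second term of (\ref{eq:J}) is nonnegative. Also, $p>1$ whenever $W$ may be signed. Hence (\ref{eq:pinsker}) gives
\begin{equation}
\label{eq:Jlower}
 \J(W,h;S)\ge D_{1/p}(S_W'\|S')\ge c_p\|S_W'-S'\|_1^2,\qquad c_p:=\tfrac12\min\{1/p,1\}.
\end{equation}
Suppose $\gamma\ne1$. Then $p/(1-p)=-\alpha/s$ and $q/(1-q)=(1-\alpha)/s$. Expanding (\ref{eq:J}) gives
\begin{equation}
\label{eq:id}
 \J(W,h;S)=\ell(S)+\Psi(W,h)-\frac\alpha s\log\frac{\int WS^sd\mu}{\int hS^sd\hP},
 \qquad \Psi(W,h):=\frac\alpha s\log\frac{\|W_+\|}{\|h\|},
\end{equation}
whenever $\ell(S)$ is finite and the two integrals lie in $(0,\infty)$. The identity holds for $\gamma=\alpha$ as well, because the constant $h$ cancels.

\begin{definition}[Linear family through $\hP$]
The family $\Lin$ consists of the admissible pairs for which
\begin{equation}
\label{eq:L}
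 \int Wg\,d\mu=\int hg\,d\hP\qquad\forall g\in V,
\end{equation}
with all the integrals converging absolutely.
\end{definition}

\subsection{The contributions in brief}

\begin{itemize}
\item For $\alpha\le\gamma<\alpha+1$, the generalized reverse projection exists on every $\ln_\gamma$-convex family with finite $\ell^*$, on any alphabet. It satisfies a Pythagorean inequality (Theorem \ref{thm:convex}).
\item On $\Mg$, it is obtained by minimizing $\J(\cdot\,;R)$ over $\Lin$ (Theorem \ref{thm:main}). For $\gamma=\alpha>1$ this settles the exceptional case of \cite{KS2} (Corollary \ref{cor:signed}).
\item In the exceptional case, $Q$ shares a zero with the true reverse projection. In the worst case, however, it is of no help in computing that projection (Proposition \ref{prop:Q}).
\item For $\gamma\notin[\alpha,\alpha+1]$, uniqueness fails and the problem is NP-hard (Theorem \ref{thm:hard}).
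\end{itemize}

\section{Reverse Projection onto $\ln_\gamma$-Convex Sets}
\label{sec:convex}

We begin with two lemmas. The first replaces $\ell$ by the additive objective of Basu et al.\ \cite{Basu},
\[
 F(S):=\frac1\alpha\int S^\alpha d\mu+\frac1{1-\alpha}\int S^{\alpha-1}d\hP .
\]
The two objectives are related by optimizing a scale factor, a device used by Kanamori and Fujisawa \cite{KF}. Let
\[
 \psi(y):=\frac{e^{(1-\alpha)y}}{\alpha(1-\alpha)},
\]
which is strictly increasing in $y$.

\begin{lemma}
\label{lem:scale}
If $\ell(S)$ is finite, then $\min_{c>0}F(cS)=\psi(\ell(S))$. At the minimizing $c$, both integrals in $F(cS)$ equal $e^{(1-\alpha)\ell(S)}$.
\end{lemma}

\begin{IEEEproof}
Let $b=\int S^\alpha d\mu$ and $a=\int S^{\alpha-1}d\hP$. The derivative of $F(cS)$ in $c$ is $c^{\alpha-2}(cb-a)$, so the minimum is at $c=a/b$. There both integrals equal $a^\alpha b^{1-\alpha}=e^{(1-\alpha)\ell(S)}$.
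\end{IEEEproof}

\begin{lemma}
\label{lem:mean}
The power means satisfy $0\le m_\sigma(u,v;t)\le u+v$ and have the following properties.
\begin{itemize}
\item[(a)] The map $t\mapsto m_\sigma(u,v;t)$ is convex for $\sigma\le1$ and concave for $\sigma\ge1$. For $v>0$, its right derivative at $0$ is $(u^{1-\sigma}v^\sigma-u)/\sigma$, or $u\log(v/u)$ if $\sigma=0$. At $u=0$ these expressions stand for their limits.
\item[(b)] For $\sigma\ne1$ and $\epsilon>0$ there is a constant $C$ such that, for all $u,v\ge0$,
\[
 |u-v|\le\epsilon(u+v)+C\Delta_\sigma(u,v),\qquad \Delta_\sigma(u,v):=\Big|\frac{u+v}2-m_\sigma(u,v;\tfrac12)\Big| .
\]
\item[(c)] If $u_n,u,v$ are nonnegative members of $L^1(\nu)$ and $u_n\to u$ in $L^1(\nu)$, then $\int m_\sigma(u_n,v;t)\,d\nu\to\int m_\sigma(u,v;t)\,d\nu$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
The bound holds because a mean lies between its arguments.

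(a) For $u,v>0$, the mean is $y^{1/\sigma}$, or $e^y$, evaluated at an affine function of $t$. This gives the convexity statements, which survive the passage to $uv=0$, and the derivative. For $u=0$ and $t<1$, the mean is $t^{1/\sigma}v$ if $\sigma>0$ and is $0$ otherwise. The derivative is then $0$, $v$ or $+\infty$ according as $\sigma<1$, $\sigma=1$ or $\sigma>1$, as claimed.

(b) By homogeneity, take $u+v=1$. On the compact set where $|u-v|\ge\epsilon$, the function $\Delta_\sigma$ is continuous. It is also positive there, by the strict inequality between power means.

(c) Every subsequence has a further subsequence that converges almost everywhere. Apply the generalized dominated convergence theorem with the dominating functions $u_n+v$.
\end{IEEEproof}

The interval $[\alpha,\alpha+1]$ arises as follows. Along the path $t\mapsto m_s(S,T;t)$, the first term of $F$ is convex when $\gamma\le\alpha+1$, and the second is convex when $\gamma\ge\alpha$.

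\begin{theorem}
\label{thm:convex}
Let $\alpha\le\gamma<\alpha+1$. Let $\E$ be a $\ln_\gamma$-convex family for which $\ell^*$ is finite.
\begin{itemize}
\item[(a)] The generalized reverse $\Ia$-projection $S^*$ of $\hP$ on $\E$ exists.
\item[(b)] There is an admissible pair $(W^*,h^*)$ with $W^*=(S^*)^{\alpha-s}$ such that
\begin{equation}
\label{eq:pyth}
 \ell(S)\ \ge\ \ell^*+\J(W^*,h^*;S)\ \ge\ \ell^*+D_{1-s/\alpha}\big((S^*)'\,\|\,S'\big)\qquad\forall S\in\E_0 .
\end{equation}
\item[(c)] Let $\gamma\ne1$. Let $\mathbb K$ be the set of admissible pairs for which
\begin{equation}
\label{eq:K}
 s\Big(\int WS^sd\mu-\int hS^sd\hP\Big)\ge0\qquad\forall S\in\E_0,
\end{equation}
with the integrals converging absolutely. Then $(W^*,h^*)\in\mathbb K$, $\Psi(W^*,h^*)=-\ell^*$, and
\[
 \Psi(W,h)\ge-\ell^*+c_p\|S_W'-(S^*)'\|_1^2\qquad\forall (W,h)\in\mathbb K .
\]
\end{itemize}
\end{theorem}

\begin{IEEEproof}
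Put $\sigma=s/\alpha$ and $\rho=s/(\alpha-1)$. Then $\sigma<1$. Moreover $\rho\le1$ if $\alpha<1$ and $\rho\ge1$ if $\alpha>1$, with $\rho=1$ exactly when $\gamma=\alpha$. For $S,T\in\E_0$,
\begin{equation}
\label{eq:Fpath}
 F(m_s(T,S;t))=\frac1\alpha\int m_\sigma(T^\alpha,S^\alpha;t)\,d\mu+\frac1{1-\alpha}\int m_\rho(T^{\alpha-1},S^{\alpha-1};t)\,d\hP .
\end{equation}
Both integrals are positive and finite, so $m_s(T,S;t)\in\E_0$. By Lemma \ref{lem:mean}(a), each integrand multiplied by its coefficient is convex in $t$. By Lemma \ref{lem:scale}, $F\ge\psi(\ell^*)$ on $\E_0$.

(i) \emph{Convergence.} Let $S_n\in\E_0$ with $\ell(S_n)\to\ell^*$, and scale each $S_n$ as in Lemma \ref{lem:scale}. Put $b_n=S_n^\alpha$ and $a_n=S_n^{\alpha-1}$. Then $F(S_n)\to\psi(\ell^*)$ and
\[
 \int b_n\,d\mu=\int a_n\,d\hP\ \longrightarrow\ z:=e^{(1-\alpha)\ell^*}\in(0,\infty).
\]
By (\ref{eq:Fpath}) and the convexity just noted,
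\begin{equation}
\label{eq:gap}
 \frac{F(S_n)+F(S_j)}2-F\big(m_s(S_n,S_j;\tfrac12)\big)=\frac1\alpha\int\Delta_\sigma(b_n,b_j)\,d\mu+\frac1{|1-\alpha|}\int\Delta_\rho(a_n,a_j)\,d\hP .
\end{equation}
The left side has limit superior at most $0$ as $n,j\to\infty$, so both integrals tend to $0$. By Lemma \ref{lem:mean}(b), $(b_n)$ is Cauchy in $L^1(\mu)$. Its limit $b$ has integral $z$, and hence $S_n\to S^*:=b^{1/\alpha}$. Interlacing two minimizing sequences shows that the limit does not depend on the sequence. This proves (a).

If $\gamma>\alpha$, the same argument shows that $(a_n)$ converges in $L^1(\hP)$ to some $a$. If $\gamma=\alpha$, set $a\equiv z$. In both cases $\int a\,d\hP=z$. Define
\[
 W^*=b^{1-\sigma}=(S^*)^{\alpha-s},\qquad h^*=a^{1-\rho},
\]
so that $h^*\equiv1$ when $\gamma=\alpha$.

(ii) \emph{A first-order condition at the limit.} Fix $S\in\E_0$ and let
\[
 G(t)=\frac1\alpha\int m_\sigma(b,S^\alpha;t)\,d\mu+\frac1{1-\alpha}\int m_\rho(a,S^{\alpha-1};t)\,d\hP .
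\]
Then $G(t)=\lim_nF(m_s(S_n,S;t))$. This follows from Lemma \ref{lem:mean}(c), except for the second term when $\rho=1$, where it follows from linearity. Therefore
\[
 G(t)\ge\psi(\ell^*)=\frac z\alpha+\frac z{1-\alpha}=G(0).
\]
Take each integrand together with its coefficient. By convexity, its difference quotient at $0$ decreases as $t\downarrow0$, and it is bounded above by the integrable quotient at $t=1$. By monotone convergence, each term of $G$ has a right derivative in $[-\infty,\infty)$, obtained by differentiating under the integral sign. The sum of the two derivatives is nonnegative, so both are finite.

(iii) \emph{The case $\gamma\ne1$.} By Lemma \ref{lem:mean}(a), the two derivatives are
\[
 \frac1s\Big(\int W^*S^sd\mu-z\Big)\qquad\text{and}\qquad-\frac1s\Big(\int h^*S^sd\hP-z\Big).
\]
Thus both integrals are finite, $h^*$ is finite $\hP$-almost everywhere, and (\ref{eq:K}) holds. We have $1-\sigma=1/p$, and $1-\rho=1/q$ if $\gamma>\alpha$. Hence $\|W^*\|=z^{1-\sigma}$ and $\|h^*\|=z^{1-\rho}$. It follows that $(W^*,h^*)\in\mathbb K$ and
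\[
 \Psi(W^*,h^*)=\frac\alpha s(\rho-\sigma)\log z=\frac{\log z}{\alpha-1}=-\ell^* .
\]
For any $(W,h)\in\mathbb K$, both integrals in (\ref{eq:K}) are positive; for signed $W$ this follows from (\ref{eq:K}) itself. So (\ref{eq:id}) and (\ref{eq:K}) give
\begin{equation}
\label{eq:weak}
 \ell(S)+\Psi(W,h)\ge\J(W,h;S)\qquad\forall S\in\E_0 .
\end{equation}
Taking $(W,h)=(W^*,h^*)$ and using (\ref{eq:Jlower}) proves (b). Taking $S=S_n$, using (\ref{eq:Jlower}), and letting $n\to\infty$ proves (c).

(iv) \emph{The case $\gamma=1$.} Now $W^*=b$ and $h^*=a$, and step (ii) yields
\[
 \frac1\alpha\int b\log\frac{S^\alpha}{b}\,d\mu+\frac1{1-\alpha}\int a\log\frac{S^{\alpha-1}}a\,d\hP\ge0 .
\]
Multiplied by $\alpha/z$, the left side equals $\ell(S)-(\log z)/(1-\alpha)-\J(W^*,h^*;S)$. Together with (\ref{eq:Jlower}), this proves (b).
\end{IEEEproof}

Part (a) contains \cite[Th.~11]{KS2}, on taking $\gamma=1$ and restricting the alphabet to the common support.

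At the endpoint $\gamma=\alpha+1$ we have $\sigma=1$ and $\rho\ne1$. Identity (\ref{eq:gap}) remains valid and shows that $(a_n)$ is Cauchy. If $\X$ is finite and $\hP$ has full support, the bounded sequence $(S_n)$ then converges at every letter. So part (a) holds in that case too.

\section{Orthogonality between the $\gamma$-Power-Law Family and the Linear Family}
\label{sec:orth}

On a power-law family, the inequalities (\ref{eq:K}) can be replaced by the $k+1$ equations (\ref{eq:L}). We first prove this for the whole range of exponents and then specialize to $\gamma=\alpha>1$.

\subsection{$\alpha\le\gamma<\alpha+1$}

Let $V_+$ be the set of everywhere nonnegative members of $V$. On infinite alphabets we use the following conditions.
\begin{itemize}
\item[(R1)] $\ell^*>-\infty$, $\ell(R)<\infty$, and each $f_i/R^s$ is bounded.
\item[(R2)] A member of $V$ that is nonnegative $\mu$-almost everywhere belongs to $V_+$.
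\item[(R3)] No nonzero member of $V_+$ vanishes $\hP$-almost everywhere.
\end{itemize}
Conditions (R1) and (R2) always hold on a finite alphabet. The boundedness in (R1) says that $R$ is an interior point of the family. Condition (R2) holds when the functions are continuous and $\mu$ charges every nonempty open set. For a Student family, $R^s=1+|x|^2$ and $V$ is the space of quadratic polynomials; (R3) then says that the data do not lie in a hyperplane.

\begin{theorem}
\label{thm:main}
Let $\alpha\le\gamma<\alpha+1$. If $\X$ is infinite, assume $\gamma\ne1$, (R1) and (R2), and also (R3) if $\gamma<1$. Let $S^*$ be the generalized reverse $\Ia$-projection of $\hP$ on $\Mg$.
\begin{itemize}
\item[(a)] For every $(W,h)\in\Lin$ and every $S\in\Mg$ with $\ell(S)<\infty$,
\begin{equation}
\label{eq:orth}
 \J(W,h;S)-\J(W,h;R)=\ell(S)-\ell(R).
\end{equation}
\item[(b)] We have $\inf_{\Lin}\J(\cdot\,;R)=\ell(R)-\ell^*$, and
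\begin{equation}
\label{eq:stab}
 \J(W,h;R)\ge\ell(R)-\ell^*+c_p\|S_W'-(S^*)'\|_1^2\qquad\forall(W,h)\in\Lin .
\end{equation}
In particular, $S_{W_n}\to S^*$ along every minimizing sequence $(W_n,h_n)$ of the forward problem.
\item[(c)] If $\X$ is finite, the infimum is attained by a pair in which $W$ has at most $k$ negative entries. For every minimizing pair, $S_W$ is the unique reverse $\Ia$-projection of $\hP$ on $\cl(\Mg)$, and
\begin{equation}
\label{eq:pytheq}
 \Ia(\hP,S)=\Ia(\hP,S_W)+\J(W,h;S)\qquad\forall S\in\Mg .
\end{equation}
\end{itemize}
\end{theorem}

\begin{IEEEproof}
(a) For $\gamma\ne1$ we have $S^s\in V$, so (\ref{eq:id}) and (\ref{eq:L}) give
\begin{equation}
\label{eq:split}
 \J(W,h;S)=\ell(S)+\Psi(W,h).
\end{equation}
This implies (\ref{eq:orth}). For $\gamma=1$ the alphabet is finite. Substituting $S=Re^g$ in (\ref{eq:J}) gives, for any admissible pair,
\begin{equation}
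\label{eq:exp}
 \J(W,h;S)-\ell(S)=\J(W,h;R)-\ell(R)-\alpha\Bigg[\frac{\int Wg\,d\mu}{\int Wd\mu}-\frac{\int hg\,d\hP}{\int h\,d\hP}\Bigg].
\end{equation}
The bracket vanishes on $\Lin$, because $1\in V$.

(b) Apply (\ref{eq:orth}) and (\ref{eq:Jlower}) along a sequence with $\ell(S_n)\to\ell^*$. In the limit this gives (\ref{eq:stab}). It remains to show that the infimum is at most $\ell(R)-\ell^*$. We do this by moving the pair $(W^*,h^*)$ of Theorem \ref{thm:convex} into $\Lin$.

Suppose first that $\gamma\ne1$. By (\ref{eq:split}), it suffices to show that $\inf_\Lin\Psi\le\Psi(W^*,h^*)$. Define
\[
 \Lambda(g)=\mathrm{sgn}(s)\Big(\int W^*g\,d\mu-\int h^*g\,d\hP\Big),\qquad g\in V .
\]
The integrals converge by (R1) and Theorem \ref{thm:convex}(c) applied to $S=R$. If $g\in V_+$ and $\epsilon>0$, then $(g+\epsilon R^s)^{1/s}$ lies between two positive multiples of $R$. It is therefore a member of $\Mg$ on which $\ell$ is finite. By (\ref{eq:K}), $\Lambda(g+\epsilon R^s)\ge0$. Hence $\Lambda\ge0$ on $V_+$.

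\emph{Case $\gamma>1$.} Let $u_0=R^{\alpha-s}$, so that $\int u_0R^sd\mu=\int u_0^p\,d\mu=\int R^\alpha d\mu<\infty$. By (R2) applied to $-g$, a nonzero $g\in V_+$ does not vanish $\mu$-almost everywhere. So for $\epsilon>0$ the functional $g\mapsto\Lambda(g)+\epsilon\int u_0g\,d\mu$ is strictly positive on $V_+\setminus\{0\}$. By Lemma \ref{lem:cone} in the Appendix, it equals $g\mapsto\int ug\,d\mu$ for some $u\ge0$. Put
\[
 W=W^*+\epsilon u_0-u,\qquad h=h^* .
\]
Then (\ref{eq:L}) holds, and $g=R^s$ shows that $\|W_+\|>0$. Since $p>1$, we have $\|W_+\|\le\|W^*\|+\epsilon\|u_0\|$. Thus $(W,h)\in\Lin$ and $\Psi(W,h)\le\Psi(W^*,h^*)+o(1)$ as $\epsilon\downarrow0$.

\emph{Case $\gamma<1$.} Let $h_0=R^{\alpha-1-s}$. Both $\int h_0R^sd\hP$ and $\|h_0\|$ are finite, because $\ell(R)$ is finite. Under (R3), the functional $g\mapsto\Lambda(g)+\epsilon\int h_0g\,d\hP$ is strictly positive on $V_+\setminus\{0\}$. It therefore equals $g\mapsto\int ug\,d\mu$ for some $u\ge0$. Put
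\[
 W=W^*+u,\qquad h=h^*+\epsilon h_0 .
\]
Again (\ref{eq:L}) holds. Here $0<p<1$, and H\"older's inequality gives
\[
 \int W^pd\mu\le\Big(\int WR^sd\mu\Big)^p\Big(\int R^\alpha d\mu\Big)^{1-p}<\infty .
\]
Either $q>1$ or $h^*$ and $h_0$ are constants, so $\|h\|\le\|h^*\|+\epsilon\|h_0\|$. Thus $(W,h)\in\Lin$. Since $\|W\|\ge\|W^*\|$ and $s<0$, we again get $\Psi(W,h)\le\Psi(W^*,h^*)+o(1)$.

On a finite alphabet, Lemma \ref{lem:cone} applies to $\Lambda$ itself. Both constructions then work with $\epsilon=0$, without (R3), and they produce a minimizer.

\emph{Case $\gamma=1$.} For the pair $(W^*,h^*)$, the left side of (\ref{eq:exp}) is at most $-\ell^*$ for all $g\in V$, by (\ref{eq:pyth}). The bracket is thus a linear function of $g$ that is bounded below, so it vanishes. Its two denominators both equal the number $z$ in the proof of Theorem \ref{thm:convex}. Hence $(W^*,h^*)\in\Lin$. By (\ref{eq:pyth}) with $S=R$, this pair is a minimizer.

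(c) Attainment has just been shown. For a minimizer, (\ref{eq:stab}) gives $S_W=S^*$ up to a factor, and (\ref{eq:orth}) becomes (\ref{eq:pytheq}).

Negative entries occur only for $\gamma>1$. There our minimizer is $(W^*-u,h^*)$, where $u\ge0$ is any function representing $\Lambda$. Its value of $\Psi$ is $\Psi(W^*,h^*)$, so $\|(W^*-u)_+\|=\|W^*\|$. This forces $u=0$ wherever $S^*>0$. Thus $\Lambda$ is a nonnegative combination of evaluations at zeros of $S^*$. These evaluations annihilate $(S^*)^s$, which is a nonzero member of $V$ because $V$ is closed. They therefore span a space of dimension at most $k$. By Carath\'eodory's theorem for cones, $u$ can be chosen with at most $k$ nonzero entries.
\end{IEEEproof}

The forward problem is a convex program, as (\ref{eq:split}) and homogeneity show. For $\gamma>1$, one minimizes the convex function $\|W_+\|$ subject to (\ref{eq:L}) and $\|h\|\ge1$, where $\|h\|$ is concave in $h$. For $\gamma<1$, one maximizes the concave function $\|W\|$ subject to (\ref{eq:L}) and $\|h\|\le1$, where $\|h\|$ is convex in $h$. For $\gamma=1$, one minimizes a positive combination of two relative entropies under linear constraints.

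The next two examples show what changes on infinite alphabets.

\begin{example}[The infimum need not be attained]
Let $\mu$ be Lebesgue measure on $[0,1]$, let $\alpha=\gamma=2$, and let $V$ be the affine functions. Let $\hP$ have mean $\bar x>2/3$, which no member of the family can match. For $g\in V$,
\[
 \int_0^13\bar x\,x\,g(x)\,dx-\int g\,d\hP=\big(\tfrac32\bar x-1\big)g(0).
\]
So the pair $(3\bar xx,1)$ lies in $\mathbb K$, with $\Psi=\log(3\bar x^2)$. Also $\ell(x+\epsilon)\to-\log(3\bar x^2)$ as $\epsilon\downarrow0$. By (\ref{eq:weak}), $S^*(x)=x$. No pair in $\Lin$ has $W_+$ proportional to $x$, since such a $W$ would have mean $2/3$.
\end{example}

\begin{example}[Condition (R3) cannot be omitted]
Let $\gamma=\alpha<1$, let $\X=\{x_0,x_1\}\cup\{1,2,\dots\}$ with counting measure, and let $\hP=\delta_{x_0}$. Let $(f_1,f_2)/R^s$ equal $(0,0)$ at $x_0$, $(1,0)$ at $x_1$, and $(-1,1/n)$ at $n$. The constraints force $W$ to be concentrated at $x_0$. On the other hand, a positive function $\theta_0R^s+\theta_1f_1+\theta_2f_2$ has $\theta_1\le\theta_0$. So $S(x_1)/S(x_0)$ is bounded away from zero on $\Ma$, and $S^*(x_1)>0$. Theorem \ref{thm:convex}(c) still identifies $S^*$.
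\end{example}

\subsection{$\gamma=\alpha>1$}

In this subsection $\X$ is finite and $\langle W,g\rangle=\sum_xW(x)g(x)$. The closure of $\Ma$ consists of the nonzero $S\ge0$ with $S^{\alpha-1}\in V$. As in \cite{KS2}, let
\[
 \tau_i(\hP)=\frac{\langle\hP,f_i\rangle}{\langle\hP,R^{\alpha-1}\rangle},\qquad\tilde f_i=f_i-\tau_i(\hP)R^{\alpha-1}.
\]
A function $W$ satisfies (\ref{eq:L}) for some constant $h>0$ exactly when it belongs to
\[
 \tilde\Lin_\pm:=\big\{W\in\R^\X:\ \langle W,\tilde f_i\rangle=0\text{ for }i=1,\dots,k,\ \ \langle W,R^{\alpha-1}\rangle>0\big\}.
\]
The probability vectors in $\tilde\Lin_\pm$ form the linear family $\tilde\Lin$ of \cite{KS2}. The measure $Q$ is the unique forward $\Ia$-projection of $R$ on $\tilde\Lin$.

\begin{corollary}
\label{cor:signed}
The function $\Ia(\cdot,R)$ attains its minimum on $\tilde\Lin_\pm$. A member $W$ of $\tilde\Lin_\pm$ is a minimizer if and only if $W_+\in\cl(\Ma)$. In that case $W_+$ is the unique reverse $\Ia$-projection $S^*$ of $\hP$ on $\cl(\Ma)$, and
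\[
 \Ia(\hP,S)=\Ia(\hP,W_+)+\Ia(W,S)\qquad\forall S\in\cl(\Ma).
\]
\end{corollary}

\begin{IEEEproof}
Equations (\ref{eq:pytheq}) and (\ref{eq:split}) extend to the closure by continuity. So Theorem \ref{thm:main} gives everything except the ``if'' statement. Suppose $W_+\in\cl(\Ma)$. Formula (\ref{eq:I}) shows that $\Ia(W,W_+)=0$. Hence (\ref{eq:split}) gives $\Psi(W,h)=-\ell(W_+)\le-\ell^*$, and $W$ is a minimizer.
\end{IEEEproof}

\begin{example}
The counterexample in \cite[Exs.~2 and 3]{KS2} has $\alpha=2$, $R$ uniform on four letters, and $f_1=(1,-3,-5,-6)$. When $\langle\hP,f_1\rangle=0$, the forward projection is $Q=(3/4,1/4,0,0)$, which is outside $\cl(\Ma)$. The vector $W=(42,18,6,-7)$ lies in $\tilde\Lin_\pm$, and $W_+=36+6f_1$ lies in $V$. The true reverse projection is therefore $(7/11,3/11,1/11,0)$.
\end{example}

We can now say what $Q$ does and does not reveal about $S^*$. Call $\Ma$ a \emph{partition family} if $\{g/R^{\alpha-1}:g\in V\}$ is the space of all functions that are constant on the cells of some partition of $\X$. Part (b) below parallels the classical characterization of conditional expectations among orthogonal projections \cite{Bah}.

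\begin{proposition}
\label{prop:Q}
Let $\X$ be finite and $\alpha>1$.
\begin{itemize}
\item[(a)] If $Q\notin\cl(\Ma)$, then every minimizer $W$ in Corollary \ref{cor:signed} is negative at some zero of $Q$. In particular, $Q$ and $S^*$ have a common zero.
\item[(b)] We have $Q\in\cl(\Ma)$ for every $\hP$ if and only if $\Ma$ is a partition family. For every other family, $Q\notin\cl(\Ma)$ for a nonempty relatively open set of $\hP$.
\item[(c)] Every instance can be extended, by two letters $x_0,x_1$ and one function, to an instance in which the data and the forward projection both equal $\delta_{x_0}$. The reverse projection of the extended instance, restricted to $\X$, is proportional to the original $S^*$.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
Scale the members of $\tilde\Lin_\pm$, including $Q$, so that $h=1$. They then form the affine space
\[
 \mathbb A=\{W:\langle W,g\rangle=\langle\hP,g\rangle\ \ \forall g\in V\}.
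\]
On $\mathbb A$, minimizing $\Ia(W,R)$ means minimizing the $\alpha$-norm $\|W_+\|$. Let $\beta=\alpha/(\alpha-1)$.

(a) Suppose $W\ge0$ at all zeros of $Q$. For small $\epsilon>0$, the vector $(1-\epsilon)Q+\epsilon W$ is a nonnegative member of $\mathbb A$. Hence $\|Q\|\le(1-\epsilon)\|Q\|+\epsilon\|W_+\|$. So $Q$ is a minimizer on all of $\mathbb A$, and Corollary \ref{cor:signed} gives $Q\in\cl(\Ma)$.

(b) By \cite[Th.~14(b)]{KS2}, $Q^{\alpha-1}=g_+$ for some $g\in V$. For a partition family $g_+\in V$, and so $Q\in\cl(\Ma)$.

Conversely, suppose that $Q\in\cl(\Ma)$ for every $\hP$. Take $g\in V$ with $g_+\ne0$, and let $\hP$ be proportional to $g_+^{1/(\alpha-1)}$. For every nonnegative $W\in\mathbb A$, H\"older's inequality gives
\[
 \|\hP\|\,\|g_+\|_\beta=\langle\hP,g\rangle=\langle W,g\rangle\le\|W\|\,\|g_+\|_\beta .
\]
Thus $Q=\hP$, and therefore $g_+\in V$. The space $\{g/R^{\alpha-1}:g\in V\}$ is consequently closed under positive parts, hence under minima, and it contains the constants. Partition $\X$ into the classes of letters that this space does not separate. For $x,y$ in different classes, the space contains a function equal to $1$ at $x$ and $0$ at $y$. The positive part of the minimum of these functions over $y$ is the indicator of the class of $x$. So $\Ma$ is a partition family.

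Finally, by Corollary \ref{cor:signed}, $Q\in\cl(\Ma)$ exactly when $\tilde\Lin$ meets $\cl(\Ma)$. This means that $\tau(\hP)=(\tau_i(\hP))_{i\le k}$ lies in the compact set $\tau(\cl(\Ma))$, which is a closed condition on $\hP$.

(c) For $g\in V$ and $t\in\R$, extend $g$ to a function $g_t$ by
\[
 g_t(x_0)=\langle\hP,g\rangle-t,\qquad g_t(x_1)=t .
\]
These functions form a linear space with one more dimension than $V$, and it contains a positive function. Take the power-law family of this space, with data $\delta_{x_0}$.

Let $W\ge0$ satisfy $\langle W,g_t\rangle=g_t(x_0)$ for all $g$ and $t$. The choice $(g,t)=(0,1)$ gives $W(x_0)=1+W(x_1)$. The choice $(R^{\alpha-1},0)$ then gives
\[
 \sum_{x\in\X}W(x)R(x)^{\alpha-1}+W(x_1)\langle\hP,R^{\alpha-1}\rangle=0 .
\]
Hence $W=\delta_{x_0}$, and this is the forward projection. The reverse projection is $g_t^{1/(\alpha-1)}$, where $(g,t)$ minimizes
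\[
 e^{\ell}=1+\frac{t^\beta+\sum_{x\in\X}g(x)^\beta}{(\langle\hP,g\rangle-t)^\beta}\qquad\text{over }g\in V_+,\ \ 0\le t<\langle\hP,g\rangle .
\]
The minimum has $t=0$. What remains is to minimize $\sum_{x}g(x)^\beta/\langle\hP,g\rangle^\beta$, which is the original problem.
\end{IEEEproof}

Part (c) answers the question in \cite[Sec.~VII]{KS2} negatively in the worst-case sense. Any method that computes $S^*$ when supplied with $Q$ also computes $S^*$ without it, at the cost of two more letters and one more function.

\section{Exponents outside $[\alpha,\alpha+1]$}
\label{sec:hard}

Fix $\alpha$ and $\gamma\notin[\alpha,\alpha+1]$. We first construct a three-letter family on which the objective has two mirror-image wells, as in \cite[Ex.~1]{KS2}. We then use the wells to encode truth values. Encodings of this kind are familiar in nonconvex optimization; see, for example, \cite{GJY}.

Let $R_0$ be a positive even function on $\{-1,0,1\}$, and let $P_0$ be a positive even probability vector there. Define
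\[
 S_t(y)=\begin{cases}R_0(y)(1+ty)^{1/s},\quad |t|<1,&\text{if }s\ne0,\\ R_0(y)e^{ty},\quad t\in\R,&\text{if }s=0.\end{cases}
\]
Let $\Phi(t)=\Ia(P_0,S_t)$, an even function of $t$, and let $\Phi^*=\inf\Phi$.

\begin{lemma}
\label{lem:well}
One can choose $P_0$ and $R_0^s$ (or $R_0$, if $s=0$) rational, together with $t_0,\delta>0$, so that $\Phi(t)\ge\Phi^*+\delta$ for every permitted $t$ with $|t|\notin(t_0,3t_0)$.
\end{lemma}

\begin{IEEEproof}
Suppose $s\ne0$, and take $t_0=1/3$. It suffices to arrange that
\begin{equation}
\label{eq:well}
 \Phi(1/2)<\min_{0\le t\le1/3}\Phi(t).
\end{equation}
Let $B$ and $A$ be the probability vectors proportional to $R_0^\alpha$ and $P_0R_0^{\alpha-1}$. Every pair of positive even probability vectors arises in this way. We have
\begin{equation}
\label{eq:Phi}
 \Phi(t)-\Phi(0)=\log\sum_yB(y)(1+ty)^{\alpha/s}+\frac\alpha{1-\alpha}\log\sum_yA(y)(1+ty)^{(\alpha-1)/s}.
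\end{equation}
Put $C_r(t)=[(1+t)^r+(1-t)^r]/2$. On $[0,1)$, this is strictly decreasing if $0<r<1$ and strictly increasing if $r\notin[0,1]$.
\begin{itemize}
\item If $s>\alpha$, let $A$ approach the point mass at $0$ and $B$ the uniform measure on $\{\pm1\}$. Then (\ref{eq:Phi}) tends to $\log C_{\alpha/s}(t)$, which is strictly decreasing.
\item If $s<\alpha-1$, exchange the roles of $A$ and $B$. Then (\ref{eq:Phi}) tends to $\frac\alpha{1-\alpha}\log C_r(t)$ with $r=(\alpha-1)/s$. For $\alpha<1$ we have $0<r<1$, and for $\alpha>1$ we have $r\notin[0,1]$. The limit is strictly decreasing in both cases.
\end{itemize}
The convergence is uniform on $[0,1/2]$, so (\ref{eq:well}) holds for some positive $A$ and $B$. Being a strict inequality, it persists for nearby rational data.

Suppose $s=0$, so that $\alpha>1$. Let $P_0$ be uniform and $R_0=(\lambda,1,\lambda)$, where $\lambda=e^{-2t_0}$ is a small rational number. Then $S_t=(\lambda e^{-t},1,\lambda e^t)$. As $\lambda\downarrow0$, the normalized $S_t$ tends to the point mass at $0$ uniformly for $0\le t\le t_0$. It tends to the point mass at $1$ uniformly for $t\ge3t_0$. On both ranges $\Phi(t)$ therefore tends uniformly to $(\log3)/(\alpha-1)$. On the other hand $S_{2t_0}\to(0,1,1)$, so $\Phi(2t_0)$ tends to the smaller value $(\log\frac32)/(\alpha-1)$. Any sufficiently small $\lambda$ will do.
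\end{IEEEproof}

\begin{theorem}
\label{thm:hard}
Let $\gamma\notin[\alpha,\alpha+1]$.
\begin{itemize}
\item[(a)] For every $k\ge1$ there are a family $\Mg$ with $k$ functions on $3k$ letters, and a $\hP$ of full support, such that $\hP$ has at least $2^k$ reverse $\Ia$-projections on $\cl(\Mg)$.
\item[(b)] Consider finite instances specified by rational $\hP$, $f_1,\dots,f_k$ and $R^s$ (or $R$, if $s=0$). Unless $\mathrm P=\mathrm{NP}$, no algorithm computes $\inf_{S\in\Mg}\Ia(\hP,S)$ to within $\epsilon$ in time polynomial in the input length and $1/\epsilon$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Take $P_0,R_0,t_0,\delta$ from Lemma \ref{lem:well}. Let $L_j(\theta)=\sum_iL_{ji}\theta_i$, $j=1,\dots,N$, be linear forms on $\R^k$ with integer coefficients. On $\X=\{1,\dots,N\}\times\{-1,0,1\}$, put
\[
 \hP(j,y)=P_0(y)/N,\qquad R(j,y)=R_0(y),\qquad f_i(j,y)=L_{ji}\,y\,R_0(y)^s .
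\]
Up to scale, the members of $\Mg$ are the densities $T_\theta(j,y)=S_{L_j(\theta)}(y)$, where each $L_j(\theta)$ is a permitted value of $t$. (For $s\ne0$, the letters with $y=0$ force the coefficient of $R^s$ to be positive.)

Dividing $\mu$ by $N$ does not change $\Ia$. After this division, $F(cT_\theta)$ is the average of the $N$ three-letter objectives $F(cS_{L_j(\theta)})$. Moreover, the constant $\Ia-\ell$ is the same for $\X$ as for a single block, and adding a constant to the argument of $\psi$ multiplies it by a positive factor. Choosing $c$ separately in each block can only lower the average. Lemma \ref{lem:scale} therefore gives
\begin{equation}
\label{eq:blocks}
 \psi\big(\Ia(\hP,T_\theta)\big)\ge\frac1N\sum_{j=1}^N\psi\big(\Phi(L_j(\theta))\big).
\end{equation}
In particular $\Ia(\hP,T_\theta)\ge\Phi^*$. If $|L_j(\theta)|=t$ for all $j$, then $\Ia(\hP,T_\theta)=\Phi(t)$ by symmetry.

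(a) Take $N=k$ and $L_j(\theta)=\theta_j$. Choose $t_n>t_0$ such that $\Phi(t_n)\to\Phi^*$ and the normalized $S_{t_n}$ converge. The ratio $S_{t_n}(1)/S_{t_n}(-1)$ stays away from $1$, and the larger of the two ratios $S_{t_n}(\pm1)/S_{t_n}(0)$ is at least $R_0(1)/R_0(0)$. So the limit is not even. For each $\xi\in\{\pm1\}^k$ the sequence $(T_{t_n\xi})$ is minimizing, and these $2^k$ sequences have distinct limits.

(b) We reduce from not-all-equal 3-satisfiability, which is NP-complete \cite{Sch}. An instance consists of clauses of three literals in $k$ Boolean variables. The question is whether some assignment gives each clause both a true and a false literal. Take the form $\theta_i$ for each variable. For each clause take the form $\pm\theta_{i_1}\pm\theta_{i_2}\pm\theta_{i_3}$, with minus signs at the negated variables.

If $\xi\in\{\pm1\}^k$ is a satisfying assignment, then every form equals $\pm t$ at $\theta=t\xi$. The infimum is then $\Phi^*$.

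Suppose there is no satisfying assignment. We claim that for every $\theta$, some $|L_j(\theta)|$ lies outside $(t_0,3t_0)$. Otherwise all $|\theta_i|$ exceed $t_0$. The signs of the $\theta_i$ give some clause three equal literals, and its form then exceeds $3t_0$ in absolute value, a contradiction. By Lemma \ref{lem:well} and (\ref{eq:blocks}),
\[
 \psi\big(\Ia(\hP,T_\theta)\big)\ge\psi(\Phi^*)+\frac{\psi(\Phi^*+\delta)-\psi(\Phi^*)}N .
\]
The function $\psi$ is increasing, and it is Lipschitz on $[\Phi^*,\Phi^*+\delta]$. So the infimum is at least $\Phi^*+c_0/N$, for a rational $c_0>0$ that depends only on $\alpha$ and $\gamma$.

Now run the supposed algorithm with $\epsilon=c_0/(5N)$ on this instance and on the three-letter instance. The outputs differ by at most $2\epsilon$ in the satisfiable case and by at least $3\epsilon$ otherwise. This decides the problem in polynomial time.
\end{IEEEproof}

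Taking $\gamma=1$ shows that maximizing the mean power likelihood over an exponential family is NP-hard for every $\alpha>1$. Taking $\gamma=2$ shows that, on mixture families, the problem is convex for $1<\alpha\le2$ and NP-hard for $\alpha<1$ and for $\alpha>2$.

\section{Epilogue}
\label{sec:epi}

For $\gamma=\alpha>1$ on a finite alphabet, the procedure of \cite{KS2} needs only one change in order to succeed for all data.

\begin{quote}
Keep the linear constraints determined by $\hP$, but drop the requirement of nonnegativity. Minimize $\Ia(W,R)$, counting only the positive part of $W$ in its $\alpha$-norm. The positive part of any minimizer, once normalized, is the reverse $\Ia$-projection of $\hP$ on $\cl(\Ma)$.
\end{quote}

For $\alpha<\gamma<\alpha+1$, one also lets the data be reweighted, at the cost given by the second term of (\ref{eq:J}). Theorem \ref{thm:convex}, the remark after it, and Theorem \ref{thm:hard}(a) together give an exact criterion on finite alphabets. Every $\hP$ of full support has a unique reverse $\Ia$-projection on the closure of every $\gamma$-power-law family if and only if $\alpha\le\gamma\le\alpha+1$.

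Three situations are not fully covered. At $\gamma=\alpha+1$ we have proved only the uniqueness statement just mentioned. For exponential families on infinite alphabets we have proved Theorem \ref{thm:convex}(a) and (b), but no reduction to linear constraints. Finally, truncated families of the form $g_+^{1/s}$, whose support moves with the parameter, are in general not $\ln_\gamma$-convex and fall outside our results.

\appendices
\section{Representation of Positive Functionals}

The following fact is standard in the theory of moment problems. We include its proof for completeness.

\begin{lemma}
\label{lem:cone}
Let $\gamma\ne1$, and assume (R1) and (R2). Every linear functional on $V$ that is strictly positive on $V_+\setminus\{0\}$ has the form $g\mapsto\int ug\,d\mu$, with $u\ge0$ and $\int uR^sd\mu<\infty$. If $\X$ is finite, nonnegativity on $V_+$ suffices.
\end{lemma}

\begin{IEEEproof}
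The functionals of the stated form make up a convex cone $\mathcal C$ in the finite-dimensional dual of $V$. Suppose they are all nonnegative at some $g\in V$. The choice $u=R^{\alpha-s}\mathbf 1_{\{g<0\}}$ shows that $g\ge0$ almost everywhere, and so $g\in V_+$ by (R2). By the bipolar theorem, $\cl(\mathcal C)$ is the set of functionals that are nonnegative on $V_+$.

The unit vectors of $V_+$ form a compact set. A functional that is strictly positive on them is therefore an interior point of $\cl(\mathcal C)$. A convex set in finite dimensions has the same interior as its closure, so the functional lies in $\mathcal C$. If $\X$ is finite, then $\mathcal C$ is finitely generated and hence closed.
\end{IEEEproof}

\end{document}
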